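# A short proof of the Morrison–Penneys classification of braided-enriched monoidal categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morrison and Penneys classified rigid monoidal categories enriched in a braided category $\mathcal V$ by braided oplax monoidal functors from $\mathcal V$ to a Drinfeld center. We give a short, self-contained proof. The unit $\eta$ of the relevant adjunction stays universal when it is tensored with an object $a$ on either side. The half-braiding is then the unique isomorphism comparing $a\otimes\eta$ with $\eta\otimes a$, and its properties follow by cancelling universal arrows.

## 1. Introduction

Let $\mathcal V$ be any braided monoidal category, with unit $I$ and braiding $\beta$.

**Theorem** (Morrison–Penneys [MP, Theorem 1.1]). *There is a bijection between the equivalence classes of*

* **(A)** *rigid $\mathcal V$-monoidal categories $\mathcal C$ such that $b\mapsto\mathcal C(1,b)$ has a left adjoint;*
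* **(B)** *pairs $(\mathcal T,F)$, where $\mathcal T$ is a rigid monoidal category and $F:\mathcal V\to Z(\mathcal T)$ is a braided oplax monoidal functor whose underlying functor $\mathcal V\to\mathcal T$ has a right adjoint.*

*Under this bijection $\mathcal T$ is the underlying category of $\mathcal C$, and $\mathcal V(v,\mathcal C(a,b))\cong\mathcal T(a\otimes Fv,b)$.*

Oplax functors are understood to be strongly unital: the counit $FI\to1$ is invertible. This convention is used in [MP] (see Definition 7.1 there) and is stated explicitly in [MPP]. Remark 1 shows that it is necessary.

### Earlier proofs

The original proof [MP, §§3–7 and Appendix B] computes the mates of composition and tensor product under a family of adjunctions. It then checks the axioms and the two round trips with string diagrams. Kong and Zheng [KZ, Construction 5.1] describe the passage from (B) to (A) without rigidity. Morrison, Penneys and Plavnik [MPP] study closed and tensored categories.

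Dell [D] extends the theorem to an equivalence of 2-categories, proceeding as in [MP] on objects. Kong, Yuan, Zhang and Zheng [KYZZ, §§3–4] give an independent 2-categorical treatment, the most conceptual one I know. They construct a 2-functor from oplax module categories to enriched categories over varying bases, and match monoidal structures on the two sides. Central functors are then related to monoidal oplax modules.

### What is new

The theorem and the two constructions are due to Morrison and Penneys. The contribution here is the proof, which has three simplifications.

1. **One lemma replaces the calculus of mates.** Both $a\otimes\eta$ and $\eta\otimes a$ are universal (Lemma 1). This defines the half-braiding, makes it invertible, and reduces its axioms to cancellation. It takes the place of [MP, 4.6–4.10, 5.3 and Appendix B].
2. **The same arrow $\eta$ is universal in the center** (Lemma 2). So $F$ and its oplax structure are constructed directly in $Z(\mathcal T)$.
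3. **The converse is checked once, for the identity functor of $Z(\mathcal T)$** (Lemma 3), and then pulled back along $F$. No adjoint or evaluation map appears in the verification of any axiom.

The argument uses no module categories and no 2-category theory. Its only inputs are the Yoneda lemma, the description of adjoints by universal arrows, Mac Lane's coherence and strictification theorems, and the standard braided structure of $Z(\mathcal T)$. It also matches the functors on the two sides (Proposition 4).

Several ideas are borrowed. Graded categories are due to Wood [W]; see [LW] for a modern account that includes pullback along oplax functors. Graded morphisms also appear in [MP, §2.1]. The oplax structure on a left adjoint is Kelly's [K]. Our centrality condition is an elementwise form of the one in [KZ, Definition 4.2]. Obtaining a half-braiding by comparing a left and a right isomorphism has an analogue for monoidal adjunctions [BLV, FLP].

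## 2. Definitions

We write composition from left to right, as $f;g$. Objects are tensored by juxtaposition, and an object also denotes its identity morphism.

As in [MP], we suppress the associators and unitors of $\mathcal V$, and $\mathcal V$-monoidal categories are strict. We make the usual normalizations, which do not affect equivalence classes: $\mathcal T$ is strict, and all monoidal functors, including $F$, preserve the unit strictly.

### Pairs

An object of $Z(\mathcal T)$ is an object $z$ of $\mathcal T$ with a half-braiding, a natural isomorphism $e_{a,z}:az\to za$. The half-braiding axiom and the tensor product of $Z(\mathcal T)$ are given by
$$
e_{ab,z}=(a\otimes e_{b,z});(e_{a,z}\otimes b),\qquad e_{a,yz}=(e_{a,y}\otimes z);(y\otimes e_{a,z}).\tag{1}
$$
The maps $e_{1,z}$ and $e_{a,1}$ are identities. A morphism $p:y\to z$ of $\mathcal T$ lies in $Z(\mathcal T)$ if $(a\otimes p);e_{a,z}=e_{a,y};(p\otimes a)$ for all $a$. The braiding of $Z(\mathcal T)$ is $e_{y,z}$.

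A *braided oplax monoidal functor* $F:\mathcal V\to Z(\mathcal T)$ has natural, coassociative morphisms $\mu_{u,v}:F(uv)\to Fu\,Fv$ in $Z(\mathcal T)$. They satisfy $FI=1$, $\mu_{I,v}=\mu_{v,I}=\mathrm{id}$, and
$$
F\beta_{u,v};\mu_{v,u}=\mu_{u,v};e_{Fu,Fv}.\tag{2}
$$

### Enriched categories in terms of arrows

A *$\mathcal V$-graded monoidal category* $\mathcal C$ consists of:

* a monoid of objects, with unit $1$;
* sets $\mathcal C_v(a,b)$ of *arrows $f:a\to b$ of degree $|f|=v$*, for $v\in\mathcal V$;
* reindexing maps $\alpha^*:\mathcal C_v(a,b)\to\mathcal C_u(a,b)$, contravariantly functorial in $\alpha:u\to v$;
* identity arrows of degree $I$;
* a composition $f;g$ and a tensor product $f\otimes g$, both of degree $|f|\,|g|$.

Both operations are natural in the degrees and associative. The identities are units for composition, $\mathrm{id}_1$ is a unit for $\otimes$, and $\mathrm{id}_a\otimes\mathrm{id}_b=\mathrm{id}_{ab}$. Finally, the *braided interchange law* holds:
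$$
(f\otimes g);(h\otimes k)=\bigl(|f|\otimes\beta_{|g|,|h|}\otimes|k|\bigr)^*\bigl((f;h)\otimes(g;k)\bigr).\tag{3}
$$

A *$\mathcal V$-monoidal category* is such a structure in which each presheaf $v\mapsto\mathcal C_v(a,b)$ is represented by an object $\mathcal C(a,b)$ of $\mathcal V$. This is [MP, Definition 2.1]. Indeed, by Yoneda, natural maps $\mathcal V(u,X)\times\mathcal V(v,Y)\to\mathcal V(uv,W)$ are the same as morphisms $XY\to W$. Each axiom above is natural in the degrees, so it holds if and only if it holds on the identity morphisms of the hom objects. There it is the corresponding axiom of [MP].

Call an arrow *plain* if it has degree $I$. The plain arrows form the *underlying monoidal category* $\mathcal T$. By definition, $\mathcal C$ is *rigid* if every object of $\mathcal T$ has duals on both sides.

Since $\beta_{I,v}$ and $\beta_{v,I}$ are identities, **(3) is the ordinary interchange law whenever $g$ or $h$ is plain.** Thus plain arrows slide past all other arrows as in an ordinary monoidal category. We use this without comment.

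Equivalences are defined in §6.

## 3. From an enriched category to a pair

Call $\eta\in\mathcal C_v(a,z)$ *universal* if, for every $b$, the map
$$
\mathcal T(z,b)\to\mathcal C_v(a,b),\qquad p\mapsto\eta;p
$$
is bijective. A universal arrow can be cancelled: $\eta;p=\eta;q$ implies $p=q$ for plain $p,q$. Two universal arrows with the same source and degree differ by a unique plain isomorphism.

The functor $\mathcal C(1,-):\mathcal T\to\mathcal V$ has a left adjoint exactly when there is a universal arrow with source $1$ in every degree.

**Lemma 1.** *If $\mathcal C$ is rigid and $\eta\in\mathcal C_v(1,z)$ is universal, then so are $a\otimes\eta$ and $\eta\otimes a$, for every object $a$.*

*Proof.* Choose duality maps $\mathrm{coev}:1\to a^\vee a$ and $\mathrm{ev}:aa^\vee\to1$. In every degree $w$, the map
$$
B:\mathcal C_w(ac,b)\to\mathcal C_w(c,a^\vee b),\qquad Bf=(\mathrm{coev}\otimes c);(a^\vee\otimes f)
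$$
has inverse $g\mapsto(a\otimes g);(\mathrm{ev}\otimes b)$. To check this, slide the plain arrow $\mathrm{ev}$ past $f$, or $\mathrm{coev}$ past $g$, and use a zigzag identity.

For plain $p:az\to b$, sliding $\mathrm{coev}$ past $\eta$ gives
$$
B\bigl((a\otimes\eta);p\bigr)=\mathrm{coev};(a^\vee a\otimes\eta);(a^\vee\otimes p)=\eta;Bp.
$$
So $p\mapsto(a\otimes\eta);p=B^{-1}(\eta;Bp)$ is a composite of three bijections. No braiding was used, so the mirror argument with the other dual of $a$ applies to $\eta\otimes a$. ∎

Now let $\mathcal C$ be as in (A). Choose universal arrows $\eta_v\in\mathcal C_v(1,Fv)$, with $\eta_I=\mathrm{id}_1$. Define plain arrows $F\alpha$ (for $\alpha:u\to v$), $\mu_{u,v}$ and $e_{a,Fv}$ as the unique solutions of
$$
\eta_u;F\alpha=\alpha^*\eta_v,\qquad
\eta_{uv};\mu_{u,v}=\eta_u\otimes\eta_v,\qquad
(a\otimes\eta_v);e_{a,Fv}=\eta_v\otimes a.\tag{4}
$$
We show that these data form a pair.

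**The half-braiding.** Write $\eta=\eta_v$ and $e_a=e_{a,Fv}$. The arrow $e_a$ is invertible because it compares two universal arrows. For plain $p:a\to b$,
$$
(a\otimes\eta);(p\otimes Fv);e_b\;=\;p;(\eta\otimes b)\;=\;(\eta\otimes a);(Fv\otimes p)\;=\;(a\otimes\eta);e_a;(Fv\otimes p).
$$
Also,
$$
(ab\otimes\eta);(a\otimes e_b);(e_a\otimes b)\;=\;(a\otimes\eta\otimes b);(e_a\otimes b)\;=\;\eta\otimes ab\;=\;(ab\otimes\eta);e_{ab}.
$$
Cancelling $a\otimes\eta$ and $ab\otimes\eta$ gives naturality and the half-braiding axiom. So $Fv$ is an object of $Z(\mathcal T)$. Since $\eta_I=\mathrm{id}_1$, the object $FI$ is the unit of $Z(\mathcal T)$.

**The maps $F\alpha$ and $\mu$ lie in the center.** For $z\in Z(\mathcal T)$, call $\xi\in\mathcal C_v(1,z)$ *central* if $(a\otimes\xi);e_{a,z}=\xi\otimes a$ for all $a$.

**Lemma 2.** *A plain arrow $p:Fv\to z$ lies in $Z(\mathcal T)$ if and only if $\eta_v;p$ is central.*

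*Proof.* For $\xi=\eta_v;p$, the centrality equation reads
$$
(a\otimes\eta_v);(a\otimes p);e_{a,z}=(a\otimes\eta_v);e_{a,Fv};(p\otimes a).
$$
Cancel $a\otimes\eta_v$. ∎

Each $\eta_v$ is central by (4). Reindexing preserves centrality, because the operations are natural in the degrees. Tensor products preserve it too: for central $\xi:1\to y$ and $\zeta:1\to z$, equation (1) gives
$$
(a\otimes\xi\otimes\zeta);e_{a,yz}=(\xi\otimes a\otimes\zeta);(y\otimes e_{a,z})=\xi\otimes\zeta\otimes a.
$$
Hence $\alpha^*\eta_v$ and $\eta_u\otimes\eta_v$ are central. By Lemma 2, $F\alpha$ and $\mu_{u,v}$ lie in $Z(\mathcal T)$.

**The oplax functor axioms.** Precompose both sides of each axiom with the appropriate $\eta$. By (4), both sides give the arrow in the right-hand column, so the axiom holds by cancellation.

| Axiom | Common value |
|---|---|
| $F(\mathrm{id}_v)=\mu_{I,v}=\mu_{v,I}=\mathrm{id}_{Fv}$ | $\eta_v$ |
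| $F(\alpha;\gamma)=F\alpha;F\gamma$ | $\alpha^*\gamma^*\eta$ |
| $F(\alpha\otimes\gamma);\mu=\mu;(F\alpha\otimes F\gamma)$ | $\alpha^*\eta\otimes\gamma^*\eta$ |
| $\mu_{uv,w};(\mu_{u,v}\otimes Fw)=\mu_{u,vw};(Fu\otimes\mu_{v,w})$ | $\eta_u\otimes\eta_v\otimes\eta_w$ |

**The functor is braided.** This is the only step of the section in which a nontrivial $\beta$ occurs. By (4) and (3),
$$
(\eta_u\otimes\eta_v);e_{Fu,Fv}
=\eta_u;(Fu\otimes\eta_v);e_{Fu,Fv}
=(1\otimes\eta_u);(\eta_v\otimes Fu)
=\beta_{u,v}^*(\eta_v\otimes\eta_u).
$$
The first term is $\eta_{uv};\mu_{u,v};e_{Fu,Fv}$ and the last is $\eta_{uv};F\beta_{u,v};\mu_{v,u}$. Cancelling $\eta_{uv}$ gives (2).

By construction, $F:\mathcal V\to\mathcal T$ is left adjoint to $\mathcal C(1,-)$. So $(\mathcal T,F)$ is as in (B).

## 4. From a pair to an enriched category

Let $\mathcal T$ be any strict monoidal category. For $x\in Z(\mathcal T)$, regard a morphism $p:ax\to b$ as an arrow $a\to b$ of degree $x$. Define
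$$
\begin{aligned}
\sigma^*p&=(a\otimes\sigma);p &&\text{for }\sigma:x'\to x\text{ in }Z(\mathcal T),\\
p\bullet q&=(p\otimes y);q &&\text{for }q:by\to c,\\
p\boxtimes q&=(a\otimes e_{c,x}\otimes y);(p\otimes q) &&\text{for }q:cy\to d.
\end{aligned}
$$

**Lemma 3.** *With composition $\bullet$ and tensor product $\boxtimes$, these arrows form a $Z(\mathcal T)$-graded monoidal category.*

*Proof.* Both operations are natural in the degrees; for $\boxtimes$, this is because morphisms of $Z(\mathcal T)$ commute with $e$. The unit laws hold because $e_{1,x}$ and $e_{c,1}$ are identities.

Let $p,q,s,t$ have degrees $x,y,z,w$. Both bracketings of $p\bullet q\bullet s$ equal $(p\otimes yz);(q\otimes z);s$. In the two remaining checks we expand half-braidings by (1) and omit the identity factors beside them.

*Associativity of $\boxtimes$.* Let $p,q,s$ have sources $a,b,c$. As morphisms out of $abcxyz$,
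$$
\begin{aligned}
(p\boxtimes q)\boxtimes s&=e_{c,x};e_{c,y};e_{b,x};(p\otimes q\otimes s),\\
p\boxtimes(q\boxtimes s)&=e_{c,x};e_{b,x};e_{c,y};(p\otimes q\otimes s).
\end{aligned}
$$
These agree because $e_{c,y}$ and $e_{b,x}$ act on disjoint factors.

*Interchange.* Take $p:ax\to b$, $q:cy\to d$, $s:bz\to b'$ and $t:dw\to d'$. Put $h=(p\otimes z\otimes q\otimes w);(s\otimes t)$. As morphisms out of $acxyzw$,
$$
(p\boxtimes q)\bullet(s\boxtimes t)=e_{c,x};(p\otimes q\otimes zw);e_{d,z};(s\otimes t)=e_{c,x};e_{y,z};e_{c,z};h,
$$
by naturality of $e_{-,z}$ at $q$. On the other hand,
$$
(x\otimes e_{y,z}\otimes w)^*\bigl((p\bullet s)\boxtimes(q\bullet t)\bigr)=e_{y,z};e_{c,x};e_{c,z};h.
$$
These agree because $e_{c,x}$ and $e_{y,z}$ act on disjoint factors. ∎

Now let $(\mathcal T,F)$ be as in (B). Define $\mathcal T_F$ to have the objects of $\mathcal T$, and one arrow $[p]:a\to b$ of degree $v\in\mathcal V$ for each morphism $p:a\,Fv\to b$. Set
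$$
\alpha^*[p]=[(F\alpha)^*p],\qquad [p];[q]=[\mu^*(p\bullet q)],\qquad [p]\otimes[q]=[\mu^*(p\boxtimes q)].\tag{5}
$$
This is the category $\mathcal T/\!\!/F$ of [MP], described by its arrows.

**The axioms.** Naturality and the unit laws follow from Lemma 3 and the corresponding properties of $\mu$.

Since $\bullet$ and $\boxtimes$ are natural in the degrees, every $\mu^*$ in an iterated product can be moved to the outside. So any product of $[p_1],\dots,[p_n]$, formed in that order with composition and $\otimes$, equals $[\mu_n^*P]$. Here $P$ is the same product formed with $\bullet$ and $\boxtimes$, and
$$
\mu_n:F(v_1\cdots v_n)\to Fv_1\cdots Fv_n
$$
is the iterate of $\mu$, which does not depend on the bracketing.

Both associativity laws therefore follow from Lemma 3. So does (3), because
$$
F(v_1\otimes\beta_{v_2,v_3}\otimes v_4);\mu_4=\mu_4;(Fv_1\otimes e_{Fv_2,Fv_3}\otimes Fv_4).
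$$
To see this identity, write $\mu_4=\mu_3;(Fv_1\otimes\mu\otimes Fv_4)$, and use naturality of $\mu_3$ and (2).

**Hom objects.** Let $R$ be the right adjoint of $F:\mathcal V\to\mathcal T$. Then
$$
\mathcal T(a\,Fv,b)\cong\mathcal T(Fv,a^\vee b)\cong\mathcal V(v,R(a^\vee b)),
$$
naturally in $v$. So $\mathcal T_F$ is a $\mathcal V$-monoidal category.

**The conditions in (A).** In degree $I$, the operations (5) are those of $\mathcal T$. So $\mathcal T_F$ has underlying monoidal category $\mathcal T$, and it is rigid. For plain $q$ we have $[p];q=[p;q]$. Hence the arrow $\eta_v=[\mathrm{id}_{Fv}]:1\to Fv$ of degree $v$ is universal, and $\mathcal T_F$ is as in (A).

## 5. The constructions are inverse

**Starting from a pair.** In $\mathcal T_F$, the definitions (5) give
$$
\alpha^*\eta_v=[F\alpha],\qquad\eta_u\otimes\eta_v=[\mu_{u,v}],\qquad a\otimes\eta_v=[\mathrm{id}_{aFv}],\qquad\eta_v\otimes a=[e_{a,Fv}].
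$$
So the original $F\alpha$, $\mu$ and $e$ solve (4), and §3 returns exactly $(\mathcal T,F)$.

**Starting from an enriched category.** Let $(\mathcal T,F)$ be the pair of $\mathcal C$. For $p:a\,Fv\to b$, interpret $[p]$ in $\mathcal C$ as
$$
[p]=(a\otimes\eta_v);p.
$$
By Lemma 1, this is a bijection $\mathcal T(a\,Fv,b)\to\mathcal C_v(a,b)$. It is the identity in degree $I$.

The three formulas (5) hold in $\mathcal C$. The first follows from the first equation of (4). For the others, let $[p]$ and $[q]$ have degrees $u$ and $v$. Sliding $p$ past $\eta_v$ gives
$$
[p];[q]=(a\otimes\eta_u);p;(b\otimes\eta_v);q=(a\otimes\eta_u\otimes\eta_v);(p\bullet q).
$$
The third equation of (4) gives
$$
[p]\otimes[q]=(a\otimes\eta_u\otimes c\otimes\eta_v);(p\otimes q)=(ac\otimes\eta_u\otimes\eta_v);(p\boxtimes q).
$$
Substituting $\eta_u\otimes\eta_v=\eta_{uv};\mu_{u,v}$ in both lines yields (5). By Yoneda, $\mathcal T_F\cong\mathcal C$ through a strict $\mathcal V$-monoidal isomorphism that is the identity on objects.

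## 6. Equivalences

It remains to check that the two notions of equivalence agree. It is no harder to treat all functors.

A *monoidal functor* $(G,\varphi):\mathcal T\to\mathcal T'$ has natural, associative maps $\varphi_{a,b}:Ga\,Gb\to G(ab)$, with $G1=1$ and $\varphi_{a,1}=\varphi_{1,a}=\mathrm{id}$. We also write $\varphi$ for the iterates of $\varphi$. It is a *monoidal equivalence* if $G$ is an equivalence and $\varphi$ is invertible.

A *$\mathcal V$-monoidal functor* $\mathcal C\to\mathcal C'$ is an extension of such a functor to arrows of all degrees. The extension must preserve degrees, reindexing and composition, and satisfy
$$
(Gf\otimes Gg);\varphi=\varphi;G(f\otimes g).
$$
For invertible $\varphi$ this is the definition in [MP, §2.6], by Yoneda. The extension is an *equivalence* if $(G,\varphi)$ is a monoidal equivalence and every map $\mathcal C_v(a,b)\to\mathcal C'_v(Ga,Gb)$ is bijective. The latter condition says that $G$ is invertible on hom objects.

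A *morphism of pairs* $(\mathcal T,F)\to(\mathcal T',F')$ is a monoidal functor $(G,\varphi)$ with maps $r_v:F'v\to GFv$ such that $r_I=\mathrm{id}$ and
$$
\begin{aligned}
F'\alpha;r_v&=r_u;GF\alpha,\\
\mu'_{u,v};(r_u\otimes r_v);\varphi&=r_{uv};G\mu_{u,v},\\
e_{Ga,F'v};(r_v\otimes Ga);\varphi&=(Ga\otimes r_v);\varphi;Ge_{a,Fv}.
\end{aligned}\tag{6}
$$
It is an *equivalence* if $(G,\varphi)$ is a monoidal equivalence and $r$ is invertible. This is the notion of equivalence in [MP, Definition 7.1], written there in terms of $\varphi^{-1}$ and $r^{-1}$.

**Proposition 4.** *Let $\mathcal C,\mathcal C'$ be as in (A), with pairs $(\mathcal T,F)$ and $(\mathcal T',F')$. Fix a monoidal functor $(G,\varphi):\mathcal T\to\mathcal T'$. The equation $G\eta_v=\eta'_v;r_v$ gives a bijection between its extensions to $\mathcal V$-monoidal functors and the families $r$ that make it a morphism of pairs. Equivalences correspond to equivalences.*

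*Proof.* By universality, families $r$ correspond bijectively to families $\theta_v=\eta'_v;r_v\in\mathcal C'_v(1,GFv)$, and $\theta_I=r_I$. Precompose the equations (6) with the universal arrows $\eta'_u$, $\eta'_{uv}$ and $Ga\otimes\eta'_v$. This gives the equivalent equations
$$
\begin{aligned}
\alpha^*\theta_v&=\theta_u;GF\alpha,\\
(\theta_u\otimes\theta_v);\varphi&=\theta_{uv};G\mu_{u,v},\\
(\theta_v\otimes Ga);\varphi&=(Ga\otimes\theta_v);\varphi;Ge_{a,Fv}.
\end{aligned}\tag{7}
$$

Given an extension, put $\theta_v=G\eta_v$. Then $\theta_I=\mathrm{id}$, and (7) is the image of (4) under $G$. The extension is determined by $\theta$, since
$$
G[p]=(Ga\otimes\theta_v);\varphi;Gp.\tag{8}
$$

Conversely, suppose $\theta_I=\mathrm{id}$ and (7) holds. Then (8) defines an extension of $G$ to all arrows. It preserves reindexing by the first equation of (7). Repeating the two calculations of §5, with (7) in place of (4), gives
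$$
\begin{aligned}
G[p];G[q]&=(Ga\otimes\theta_u\otimes\theta_v);\varphi;G(p\bullet q)=G([p];[q]),\\
(G[p]\otimes G[q]);\varphi&=(Ga\otimes\theta_u\otimes Gc\otimes\theta_v);\varphi;G(p\otimes q)\\
&=(Ga\,Gc\otimes\theta_u\otimes\theta_v);\varphi;G(p\boxtimes q)=\varphi;G([p]\otimes[q]).
\end{aligned}
$$
This proves the bijection.

Finally, let $(G,\varphi)$ be a monoidal equivalence. By (8), the extension acts as
$$
[p]\mapsto[(Ga\otimes r_v);\varphi;Gp].
$$
This is bijective if $r_v$ is invertible. Conversely, suppose it is bijective for $a=1$. Then precomposition with $r_v$ is a bijection $\mathcal T'(GFv,Gb)\to\mathcal T'(F'v,Gb)$ for every $b$. Since $G$ is essentially surjective, $r_v$ is invertible by Yoneda. ∎

**Proof of the Theorem.** Section 3 assigns a pair to each $\mathcal C$ in (A). By Proposition 4, two such categories are equivalent if and only if their pairs are equivalent, whichever universal arrows are chosen. So the assignment is well defined and injective on equivalence classes. By §§4–5 it is surjective, with inverse $(\mathcal T,F)\mapsto\mathcal T_F$. ∎

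## 7. Remarks on the hypotheses

These remarks are not used in the proof.

**1. Strong unitality is necessary.** Let $\mathcal V$ be the terminal category. Then all $\mathcal V$-monoidal categories are equivalent. If the counit $FI\to1$ could be non-invertible, (B) would contain at least two inequivalent pairs: the trivial one, and finite-dimensional vector spaces with $FI=0$.

**2. The linear case.** The proof applies unchanged when $\mathcal V$, $\mathcal T$ and all functors are linear over a field, since all the bijections between sets of arrows used above are then linear.

**3. Removing rigidity.** Duals were used only in Lemma 1 and to produce the hom objects of $\mathcal T_F$. In $\mathcal T_F$, the arrows $a\otimes\eta_v=[\mathrm{id}]$ and $\eta_v\otimes a=[e_{a,Fv}]$ are universal even without duals. So the same proof gives a bijection between the equivalence classes of:

* $\mathcal V$-monoidal categories having, in each degree $v$, an arrow $\eta_v$ with source $1$ such that all $a\otimes\eta_v$ and all $\eta_v\otimes a$ are universal;
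* monoidal categories $\mathcal T$ with a braided oplax monoidal functor $F:\mathcal V\to Z(\mathcal T)$ such that every functor $v\mapsto a\,Fv$ has a right adjoint.

**4. Universality is needed on both sides.** Take $\mathcal V=\mathbf{Set}$. Let $\mathcal T$ be the poset $c_0<\mathrm{id}<c_1$ of monotone self-maps of $\{0<1\}$, where $c_i$ is constant at $i$. Let $ab$ mean "apply $a$, then $b$".

The functor $\mathcal T(1,-)$ has a left adjoint, with $F\varnothing=c_0$ and $Fv=\mathrm{id}$ otherwise. Each $a\otimes-$ preserves joins and so has a right adjoint; hence every $a\otimes\eta_v$ is universal. But $c_1c_0=c_0$ and $c_0c_1=c_1$, so $F\varnothing$ has no invertible half-braiding. Thus closedness on one side, the hypothesis stated in [MPP, Theorem 1.1], does not by itself give a lift to $Z(\mathcal T)$.
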